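\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarks=false,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sft}{\mathsf t}
\newcommand{\eps}{\varepsilon}
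\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Hausdorff--Young inequalities with arbitrary constants]{Sharp Hausdorff--Young inequalities with arbitrary constants for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine which numbers are optimal constants in the Hausdorff--Young inequality for locally compact quantum groups: for each $1<p<2$, every number in $(0,1]$ occurs.
Thus the uniform gap below one, proved by Fournier for unimodular groups, fails for unimodular quantum groups, and the optimal constant need not be an integer power of the Babenko--Beckner constant $B_p$.
For every integer $k\ge1$ and every real $\kappa\ge1$, we construct a unimodular bicrossed product whose constant is exactly $\max\{B_p^{8k},\kappa^{1/2-1/p}\}$.
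When $\kappa>1$ and the second term is the larger one, we find all extremizers. They are given by rank-one operators with Gaussian kernels.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<2$ and $p'=p/(p-1)$.
By the theorem of Babenko \cite{Bab} and Beckner \cite{Bec}, the Fourier transform from $L^p(\R^d)$ to $L^{p'}(\R^d)$ has norm $B_p^d$, where
\[
 B_p=\left(\frac{p^{1/p}}{{p'}^{1/p'}}\right)^{1/2}<1,
\]
and Lieb \cite{Lieb} showed that the extremizers are Gaussian.
The Hausdorff--Young inequality on a locally compact group $G$ is due to Kunze \cite{Kun} and Terp \cite{Terp}. We denote its optimal constant by $C_p(G)$.
Following the work of Russo \cite{Rus}, Fournier \cite{Fou} proved a gap theorem: there is $c_p<1$ such that a unimodular group has $C_p(G)=1$ if it contains a compact open subgroup, and $C_p(G)\le c_p$ otherwise.
Exact values were studied by Klein and Russo \cite{KR} and by Cowling, Martini, M\"uller, and Parcet \cite{CMMP}.
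They were recently found by Qiu and Xiong \cite{QX} for noncommutative Euclidean spaces, Heisenberg groups and the affine group, and by Wu and Yang \cite{WY1} for large classes of solvable and semisimple Lie groups.
Cooney \cite{Coo} and Caspers \cite{Cas} proved that $C_p(\G)\le1$ for every locally compact quantum group $\G$ in the sense of Kustermans and Vaes \cite{KV}.

The quantum counterpart of a compact open subgroup is a group-like projection with finite Haar weight.
Wu and Yang \cite{WY2} discovered that quantum $E(2)$, the real quantum $az+b$ group and the extended quantum $SU(1,1)$ have no such projection and still have constant one, while Kahng's quantum groups have constant $B_p^{2n+1}$.
In \cite{WY3} they obtained strict inequalities on quantum $az+b$ for Fourier transforms twisted by the scaling group.
So Fournier's criterion for $C_p=1$ does not survive quantization.
His gap, however, is consistent with all these results, and as far as we know every value of $C_p(\G)$ computed so far is $B_p^d$ with an integer $d\ge0$.
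This leads to the basic question: which numbers are Hausdorff--Young constants of locally compact quantum groups?

We shall answer this question completely. For each $1<p<2$,
\begin{equation}\label{eq:range}
 \{C_p(\G):\G\text{ is a locally compact quantum group}\}=(0,1],
\end{equation}
and unimodular quantum groups already give all these values (Theorem \ref{thm:range}).
In particular, there is no gap below one, however small.
The proof is an exact computation. For every integer $k\ge1$ and every real $\kappa\ge1$, we construct a unimodular quantum group $\G_{k,\kappa}$ with
\begin{equation}\label{eq:formula}
 C_p(\G_{k,\kappa})=\max\left\{B_p^{8k},\ \kappa^{\frac12-\frac1p}\right\}
 \qquad\text{for all }1<p<2
\end{equation}
(Theorem \ref{thm:main}).
When $\kappa>1$ and the second term is the larger one, we determine all extremizers (Theorem \ref{thm:ext}).
The formula also shows that $C_p(\G)$ can fail to be differentiable in $p$ (Proposition \ref{prop:transition}), and that it is not determined by an open quantum subgroup of index two (Proposition \ref{prop:open}).

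Our starting point is a feature of \cite{WY2}: the extremizing sequences for quantum $E(2)$ and $SU(1,1)$ are eigenvectors of the scaling group whose frequencies tend to infinity.
We build quantum groups in which a nonzero frequency does better than the Euclidean Gaussians, but the best frequency is finite.
They are bicrossed products, a construction due to Kac \cite{Kac}, Majid \cite{Maj}, Baaj and Skandalis \cite{BS}, and Vaes and Vainerman \cite{VV}.
A mixed-norm argument in the spirit of \cite{Rus,KR} splits their Fourier transform into countably many pieces.
Some pieces are Weyl transforms, to which the inequality of \cite{QX} applies.
The others are linear changes of variables in integral kernels, and their norms can be read off from a determinant when a kernel has rank one in both coordinate systems.
That Gaussians, and only Gaussians, factorize in two such systems is a form of the Darmois--Skitovich theorem, well known for beam splitters in quantum optics \cite{SLBK,Cue}.

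Section 2 collects the facts we use on quantum groups, $L^p$ spaces and bicrossed products.
In Section 3, we construct the quantum groups and compute their Fourier transforms.
In Section 4, we prove \eqref{eq:formula} and \eqref{eq:range}.
Section 5 treats the extremizers and the remaining consequences.

\section{Preliminaries}

Throughout the paper, $1<p<2$ and
\[
 \gamma=\frac1p-\frac12=\frac12-\frac1{p'}.
\]
Inner products are linear in the first variable.

\subsection{Locally compact quantum groups}

Let $\G=(\cM,\Delta)$ be a locally compact quantum group \cite{KV}, with left Haar weight $\varphi$, GNS map $\Lambda$ and multiplicative unitary $W$, so that $\Delta(y)=W^*(1\otimes y)W$.
The operators $\lambda(\omega)=(\omega\otimes\id)(W)$, $\omega\in\cM_*$, generate the dual algebra $\widehat\cM$.
Let $\mathcal T_\varphi$ be the Tomita algebra and $\mathcal T_\varphi^2$ the span of its products.
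For $y\in\mathcal T_\varphi^2$, the functional $y\varphi=\varphi(\,\cdot\,y)$ belongs to $\cM_*$.
The dual left Haar weight $\widehat\varphi$ and its GNS map satisfy
\begin{equation}\label{eq:plancherel}
 \widehat\Lambda(\lambda(y\varphi))=\Lambda(y),\qquad y\in\mathcal T_\varphi^2.
\end{equation}
The scaling group $\tau$ and the modular element $\delta$ are related to the modular operator $\widehat\nabla$ of $\widehat\varphi$ by
\begin{equation}\label{eq:scaling}
 \tau_t(y)=\widehat\nabla^{it}y\widehat\nabla^{-it},\qquad
 \widehat\nabla^{it}\Lambda(y)=\Lambda(\tau_t(y)\delta^{-it});
\end{equation}
see \cite[Section 2]{KV}. The quantum group is unimodular when $\delta=1$.

\subsection{Interpolation spaces}

We use the spatial $L^r$ spaces, with the conventions of \cite{Cas,WY2}.
Let $d$ be the spatial derivative of $\varphi$. Products of unbounded operators are understood to be closed.
The spaces $L^r(\cM)$ form an isometric complex interpolation scale, and left multiplication by a unitary of $\cM$ is isometric.
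A $\varphi$-preserving automorphism $\theta$ induces the isometry $yd^{1/r}\mapsto\theta(y)d^{1/r}$.
If $b$ lies in the centralizer of $\varphi$ and $\varphi(|b|^r)<\infty$, then
\begin{equation}\label{eq:centralizer}
 \|bd^{1/r}\|_r^r=\varphi(|b|^r).
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:Lp}
Let $\cM$ be a von Neumann algebra.
\begin{enumerate}
\item For a finitely supported family $(\xi_m)_{m\in\Z}$ in $L^p(\cM)$,
\[
 \Big(\sum_m\norm{\xi_m}_p^{p'}\Big)^{1/p'}
 \le\Big(\int_\T\Big\|\sum_m\zeta^m\xi_m\Big\|_p^p\,d\zeta\Big)^{1/p}.
\]
\item For $\eta_0,\eta_1\in L^{p'}(\cM)$,
\[
 \Big(\tfrac12\norm{\eta_0+\eta_1}_{p'}^{p'}+\tfrac12\norm{\eta_0-\eta_1}_{p'}^{p'}\Big)^{1/p'}
 \le\big(\norm{\eta_0}_{p'}^p+\norm{\eta_1}_{p'}^p\big)^{1/p}.
\]
\item If $h\in L^p(\cM)$ is positive with support $1$ and $\cB_0$ is a $\sigma$-weakly dense subspace of $\cM$, then $\cB_0h$ is dense in $L^p(\cM)$.
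\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow by complex interpolation between the triangle inequality at $p=1$ and orthogonality at $p=2$.
If $\eta\in L^{p'}(\cM)$ annihilates $\cB_0h$, then $h\eta\in L^1(\cM)$ annihilates $\cB_0$. Hence $h\eta=0$, and so $\eta=0$.
\end{proof}

\subsection{Fourier transform}

By \cite[Theorems 5.6--5.7]{Cas}, there is a contraction $\F_p:L^p(\cM)\to L^{p'}(\widehat\cM)$ with
\begin{equation}\label{eq:Fp}
 \F_p(yd^{1/p})=\lambda(y\varphi)\widehat d^{\,1/p'},\qquad y\in\mathcal T_\varphi^2.
\end{equation}
The Hausdorff--Young constant is $C_p(\G)=\norm{\F_p}\in(0,1]$.
An extremizer is a nonzero $\xi$ with $\norm{\F_p\xi}_{p'}=C_p(\G)\norm\xi_p$.

We also need the main theorem of Qiu and Xiong \cite{QX}.
Let $\Theta$ be any real skew-symmetric $N\times N$ matrix.
The noncommutative Euclidean space $\R^N_\Theta$ is generated by unitaries with $U_\Theta(y)U_\Theta(y')=e^{\frac i2y\cdot\Theta y'}U_\Theta(y+y')$.
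Its trace sends $U_\Theta(F)=\int F(y)U_\Theta(y)\,dy$ to $F(0)$, for Schwartz $F$. Then
\begin{equation}\label{eq:QX}
 \norm{U_\Theta(F)}_{p'}\le B_p^N\norm F_{L^p(\R^N)}.
\end{equation}

\subsection{Bicrossed products}\label{sec:bicrossed}

Let $G_1,G_2$ be closed subgroups of a second countable Lie group $K$ such that multiplication $G_1\times G_2\to K$ is a diffeomorphism.
The equation
\begin{equation}\label{eq:matched}
 \alpha_g(s)\,g=\beta_s(g)\,s,\qquad g,\beta_s(g)\in G_1,\quad s,\alpha_g(s)\in G_2,
\end{equation}
defines left actions $\alpha$ of $G_1$ on $G_2$ and $\beta$ of $G_2$ on $G_1$.
Put $\cH=L^2(G_1\times G_2)$, with left Haar measures.
Let $u_g$ and $v_s$ be the left translations in the first and second variables.
Let $\alpha(F)$ and $\beta(F)$ be multiplication by $F(\alpha_g(s))$ and $F(\beta_s(g))$.
The crossed products $\cM=L^\infty(G_2)\rtimes G_1$ and $\widehat\cM=L^\infty(G_1)\rtimes G_2$ are generated by the operators
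\[
 \pi(f)=\int_{G_1}u_g\,\alpha(f(g,\cdot))\,dg,\qquad
 \widehat\pi(f)=\int_{G_2}v_s\,\beta(f(\cdot,s))\,ds,
\]
respectively, where $f\in C_c(G_1\times G_2)$.
They carry the dual weights $\varphi$ and $\widetilde\varphi$ of the Haar measures, with GNS maps $\pi(f)\mapsto f$ and $\widehat\pi(f)\mapsto f$.
These weights are invariant under the dual actions, and their modular operators are multiplication by
\begin{equation}\label{eq:modular}
 \nabla(g,s)=\delta_1(g)\,J\alpha_g(s),\qquad
 \widetilde\nabla(g,s)=\delta_2(s)\,J\beta_s(g);
\end{equation}
see \cite{Haa}. Here $J$ is the Jacobian for Haar measure, and the modular functions are defined by $\int F(gh)\,dg=\delta_i(h)^{-1}\int F(g)\,dg$.

We use the following result of Vaes and Vainerman \cite[Theorem 2.13 and Section 4]{VV}; see also \cite[Section 2]{VV2}. Define
\begin{equation}\label{eq:W}
 (W\xi)(g,s,h,t)=\xi\big(\beta_{\alpha_g(s)^{-1}t}(h)\,g,\ s,\ h,\ \alpha_g(s)^{-1}t\big),
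 \qquad\xi\in\cH\otimes\cH.
\end{equation}
With $\Delta(y)=W^*(1\otimes y)W$, the pair $(\cM,\Delta)$ is a locally compact quantum group with left Haar weight $\varphi$ and multiplicative unitary $W$.
Its dual algebra is $\widehat\cM$, on which $\widetilde\varphi$ is a left Haar weight.
On $\alpha(L^\infty(G_2))$, the map $\Delta$ is the comultiplication of $G_2$.

\section{Dihedral bicrossed products}\label{sec:construction}

In this section, we shall attach a quantum group $\G(A,S)$ to any two real $n\times n$ matrices $A,S$ with $A$ invertible and $S^2=1$.
Its Fourier transform will be described by the matrices
\begin{equation}\label{eq:Xm}
 X_m=(A^mS)^2,\qquad m\in\Z.
\end{equation}
Note that $X_0=1$.

\subsection{Background}

The infinite dihedral group $D_\infty=\langle\rho,\iota:\iota^2=1,\ \iota\rho\iota=\rho^{-1}\rangle$ acts on $\R^n\oplus\R^n$ by
\[
 \rho(y_1,y_2)=(A^{-1}y_1,Ay_2),\qquad \iota(y_1,y_2)=(y_2,y_1).
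\]
Let $K=\R^{2n}\rtimes D_\infty$, and write $\sft(y_1,y_2)$ for the elements of $\R^{2n}\subset K$.
For $m\in\Z$, $\eps\in\{0,1\}=\Z/2\Z$ and $x,z\in\R^n$, put
\[
 g_{m,x}=\rho^m\,\sft(x,0),\qquad s_{\eps,z}=\iota^\eps\,\sft(z,Sz).
\]
Then
\[
 g_{m,x}g_{m',x'}=g_{m+m',A^{m'}x+x'},\qquad
 s_{\eps,z}s_{\eps',z'}=s_{\eps+\eps',S^{\eps'}z+z'}.
\]
Thus $G_1=\{g_{m,x}\}$ and $G_2=\{s_{\eps,z}\}$ are closed subgroups.
In both groups, the product of counting measure and Lebesgue measure is a left Haar measure. The modular functions are $\delta_1(g_{m,x})=|\det A|^m$ and $\delta_2=1$.
The formula
\begin{equation}\label{eq:product}
 g_{m,x}s_{\eps,z}=\rho^m\iota^\eps\,\sft\big(\iota^\eps(x,0)+(z,Sz)\big)
\end{equation}
shows that $G_1\times G_2\to K$ is a diffeomorphism.
We denote the resulting bicrossed product by $\G(A,S)$.

\begin{lemma}\label{lem:actions}
The two actions are
\begin{align*}
 \alpha_{g_{m,x}}(s_{0,z})&=s_{0,\,SA^mSz},&
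 \beta_{s_{0,z}}(g_{m,x})&=g_{m,\,x+(X_m-1)z},\\
 \alpha_{g_{m,x}}(s_{1,z})&=s_{1,\,A^{-m}(z-x)},&
 \beta_{s_{1,z}}(g_{m,x})&=g_{-m,\,A^{-m}SA^{-m}(z-x)-Sz}.
\end{align*}
\end{lemma}

\begin{proof}
We solve $s_{\eps',z'}g_{m,x}=g_{m',x'}s_{\eps,z}$.
The left side is $\iota^{\eps'}\rho^m\,\sft(A^mz'+x,A^{-m}Sz')$.
Comparison with \eqref{eq:product} gives $\eps'=\eps$, $m'=(-1)^\eps m$, and
\[
 (A^mz'+x,\ A^{-m}Sz')=
 \begin{cases}(x'+z,\ Sz),&\eps=0,\\ (z,\ x'+Sz),&\eps=1.\end{cases}
\]
Solving for $z'$ and $x'$ gives the formulas.
\end{proof}

The connected components of $G_1\times G_2$ are copies of $\R^{2n}$ indexed by $(m,\eps)$. We call them \emph{cells}, and we write $f_{m,\eps}(x,z)=f(g_{m,x},s_{\eps,z})$.
By \eqref{eq:modular} and Lemma \ref{lem:actions}, the modular operators are constant on each cell:
\begin{equation}\label{eq:nabla}
 \nabla=|\det A|^{2m(1-\eps)},\qquad \widetilde\nabla=|\det A|^{-2m\eps}.
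\end{equation}

Let $\cD$ be the space of functions that are supported on finitely many cells and are Schwartz on each of them.
The operators $\pi(f)$ and $\widehat\pi(f)$ are bounded for $f\in\cD$, and both have GNS vector $f$.
Since the actions are linear on each cell, $\pi(\cD)$ is a $\sigma$-weakly dense $*$-subalgebra of $\cM$.
By \eqref{eq:nabla}, it is invariant under $\sigma^\varphi_w$ for all $w\in\C$, and it is contained in $\mathcal T_\varphi$.
The product of elements from the cells $(m,\eps)$ and $(m',\eps')$ belongs to the cell $(m+m',\eps)$ if $\eps=\eps'$, and is zero otherwise.

Define $\cD^2\subset\cD$ by $\pi(\cD^2)=\operatorname{span}\pi(\cD)\pi(\cD)$.
Then $\pi(\cD^2)\subset\mathcal T_\varphi^2$, and $\cD^2$ is dense in $\cH$.
By the product rule above, the restriction of an element of $\cD^2$ to a cell is again in $\cD^2$.

\subsection{The Fourier transform}

\begin{proposition}\label{prop:fourier}
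For $f\in\cD^2$, we have that
\[
 \lambda(\pi(f)\varphi)=\widehat\pi(f).
\]
Moreover, $\widehat\varphi=\widetilde\varphi$ and $\widehat\nabla=\widetilde\nabla$.
\end{proposition}

\begin{proof}
We may assume that $\pi(f)=\pi(f_1)\pi(f_2)$ with $f_1,f_2\in\cD$.
Choose $f_3\in\cD$ with $\pi(f_3)^*=\sigma_i^\varphi(\pi(f_2))$.
By the KMS condition, $\omega=\pi(f)\varphi$ is the vector functional $\omega(y)=\langle yf_1,f_3\rangle$.
Put
\[
 F(h,s')=\int_{G_1}f_1\big(hg,\alpha_{g^{-1}}(s')\big)\,
 \overline{f_3\big(g,\alpha_{g^{-1}}(s')\big)}\,J\alpha_{g^{-1}}(s')\,dg.
\]
For $\phi\in\cD$, the substitution $s'=\alpha_g(s)$ gives
\[
 \langle f,\phi\rangle=\omega(\pi(\phi)^*)=\langle f_1,\pi(\phi)f_3\rangle
 =\iiint f_1(hg,s)\overline{f_3(g,s)}\,\overline{\phi(h,\alpha_g(s))}\,dg\,ds\,dh
 =\langle F,\phi\rangle.
\]
Hence $F=f$.
Slicing \eqref{eq:W} by $\omega$ and making the same substitution, we obtain, for $\eta\in C_c(G_1\times G_2)$,
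\[
 (\lambda(\omega)\eta)(h,t)
 =\int_{G_2}F\big(\beta_{s'^{-1}t}(h),s'\big)\,\eta(h,s'^{-1}t)\,ds'
 =(\widehat\pi(F)\eta)(h,t).
\]
This proves the first assertion.

By \eqref{eq:plancherel}, $\widehat\Lambda(\widehat\pi(f))=f$ for $f\in\cD^2$.
The left Haar weights $\widehat\varphi$ and $\widetilde\varphi$ are proportional, so they are equal.
Their GNS maps are intertwined by a unitary that fixes the dense subspace $\cD^2$. Hence the GNS maps and the modular operators coincide.
\end{proof}

\begin{proposition}\label{prop:unimodular}
The quantum group $\G(A,S)$ is unimodular.
Its scaling group multiplies the cell $(m,\eps)$ by $|\det A|^{-2im\eps t}$.
\end{proposition}

\begin{proof}
For fixed $\eps$, the function $\widehat\nabla=|\det A|^{-2m\eps}$ is multiplicative in $m$.
The first formula of \eqref{eq:scaling} therefore gives $\tau_t(\pi(f))=\pi(\widehat\nabla^{it}f)$ for $f\in\cD$.
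The second formula now gives $\tau_t(\pi(f))\delta^{-it}=\tau_t(\pi(f))$. Hence $\delta=1$.
\end{proof}

\subsection{The cells}

For a real $n\times n$ matrix $L$, let $\cR_L=L^\infty(\R^n)\rtimes\R^n$ be the crossed product with implementing unitaries $U_a$ satisfying $U_a^*FU_a=F(\cdot+La)$.
The dual weight of Lebesgue measure is a trace $\tr$ on $\cR_L$.
For a Schwartz function $f$ on $\R^{2n}$, put
\[
 Q_L(f)=\int_{\R^n}U_a\,f(a,\cdot)\,da,\qquad f^\vee(a,b)=f(b,a).
\]
Then $\tr Q_L(f)=\int f(0,b)\,db$ and $\norm{Q_L(f)}_2=\norm f_2$.
There are two cases in which $\cR_L$ is very simple.

If $L=0$, then $\cR_0=L^\infty(\R^{2n})$ with Lebesgue measure, and $Q_0(f)$ is the function
\begin{equation}\label{eq:symbol}
 (y,b)\longmapsto\int_{\R^n}f(a,b)e^{-2\pi ia\cdot y}\,da.
\end{equation}
If $L$ is invertible, then $\cR_L=\cB(L^2(\R^n))$ with $(U_a\xi)(b)=\xi(b-La)$, and $Q_L(f)$ has the integral kernel $k_f$ given by
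\begin{equation}\label{eq:kernel}
 k_f(b+La,b)=|\det L|^{-1}f(a,b).
\end{equation}
Since $\int|k_f|^2=|\det L|^{-1}\norm f_2^2$, we have that $\tr=|\det L|\Tr$ in this case.

Let $\cA\subset\cM$ be the crossed product of $L^\infty(G_2)$ by the open subgroup $\{g_{0,x}\}$.
Let $\widehat\cA\subset\widehat\cM$ be the crossed product of $L^\infty(G_1)$ by the open subgroup $\{s_{0,z}\}$.
By \eqref{eq:nabla}, these algebras lie in the centralizers of $\varphi$ and $\widehat\varphi$, and the two weights restrict to the corresponding dual weights.
By Lemma \ref{lem:actions}, we obtain trace-preserving identifications
\[
 \cA=\cR_0\oplus\cR_{-1},\qquad \widehat\cA=\bigoplus_{m\in\Z}\cR_{X_m-1}.
\]
Put $u=u_{g_{1,0}}$ and $v=v_{s_{1,0}}$. Since $g_{m,x}=g_{m,0}g_{0,x}$ and $s_{\eps,z}=s_{\eps,0}s_{0,z}$, we have for $f\in\cD$ that
\begin{equation}\label{eq:expansion}
 \pi(f)=\sum_{m,\eps}u^m\,Q_{-\eps}(f_{m,\eps}),\qquad
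 \widehat\pi(f)=\sum_{m,\eps}v^\eps\,Q_{X_m-1}(f_{m,\eps}^\vee).
\end{equation}
Here $Q_{-\eps}(\cdot)$ lies in the summand of $\cA$ with index $\eps$, and $Q_{X_m-1}(\cdot)$ lies in the summand of $\widehat\cA$ with index $m$.

\begin{lemma}\label{lem:cellnorm}
The elements $\pi(f)d^{1/p}$, $f\in\cD^2$, are dense in $L^p(\cM)$.
If $f\in\cD^2$ is supported in the cell $(m,\eps)$ and $\xi=\pi(f)d^{1/p}$, then
\begin{equation}\label{eq:cellnorm}
 \norm\xi_p=\norm{Q_{-\eps}(f_{m,\eps})}_p,\qquad
 \norm{\F_p\xi}_{p'}=\norm{Q_{X_m-1}(f_{m,\eps}^\vee)}_{p'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in\cA$ be the direct sum of a positive Gaussian function in $\cR_0$ and the heat operator of the harmonic oscillator in $\cR_{-1}$.
The latter has a Gaussian kernel by Mehler's formula.
Thus $e\in\pi(\cD)$ is positive and injective, and it commutes with $d$.
Lemma \ref{lem:Lp}(3), applied to $h=ed^{1/p}$ and $\cB_0=\pi(\cD)$, proves the density.
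The norm formulas follow from \eqref{eq:Fp}, Proposition \ref{prop:fourier}, \eqref{eq:expansion} and \eqref{eq:centralizer}, since $u$ and $v$ are unitary.
\end{proof}

\section{Sharp Hausdorff--Young inequalities}\label{sec:sharp}

In this section, we shall first express the constant of $\G(A,S)$ through its cells. We then estimate each cell and choose $A$ and $S$.

\subsection{Reduction to one cell}

Let $L^p_{m,\eps}$ be the closure in $L^p(\cM)$ of the elements $\pi(f)d^{1/p}$ with $f\in\cD^2$ supported in the cell $(m,\eps)$.
Let $c_p(m,\eps)$ be the norm of $\F_p$ on this subspace.
For a family of nonnegative numbers, write
\[
 \norm{(b_{m,\eps})}_{\mathrm{mix}}
 =\Big(\sum_{\eps}\Big(\sum_m b_{m,\eps}^{p'}\Big)^{p/p'}\Big)^{1/p}.
\]

\begin{proposition}\label{prop:reduction}
Restriction to a cell extends to a contractive projection $\xi\mapsto\xi_{m,\eps}$ of $L^p(\cM)$ onto $L^p_{m,\eps}$.
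Every $\xi\in L^p(\cM)$ is determined by its components, and
\begin{equation}\label{eq:mixed}
 \norm{(\norm{\xi_{m,\eps}}_p)}_{\mathrm{mix}}\le\norm\xi_p,\qquad
 \norm{\F_p\xi}_{p'}\le\norm{(\norm{\F_p\xi_{m,\eps}}_{p'})}_{\mathrm{mix}}.
\end{equation}
Consequently,
\begin{equation}\label{eq:sup}
 C_p(\G(A,S))=\sup_{m,\eps}c_p(m,\eps).
\end{equation}
\end{proposition}

\begin{proof}
First let $\xi=\pi(f)d^{1/p}$ with $f\in\cD^2$, and put $\xi_\eps=\sum_m\xi_{m,\eps}$.
The action $\alpha$ preserves both components of $G_2$, so their indicator functions are central projections of $\cM$. Hence
\[
 \norm\xi_p^p=\norm{\xi_0}_p^p+\norm{\xi_1}_p^p.
\]
For $\zeta\in\T$, the character $g_{m,x}\mapsto\zeta^m$ of $G_1$ gives a $\varphi$-preserving dual automorphism $\theta_\zeta$ of $\cM$.
The induced isometry sends $\xi_\eps$ to $\sum_m\zeta^m\xi_{m,\eps}$.
By Lemma \ref{lem:Lp}(1),
\[
 \Big(\sum_m\norm{\xi_{m,\eps}}_p^{p'}\Big)^{1/p'}\le\norm{\xi_\eps}_p.
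\]
This proves the first inequality of \eqref{eq:mixed}.

Next put $\eta_\eps=\F_p\xi_\eps$.
The dual automorphism of $\widehat\cM$ given by the character $s_{\eps,z}\mapsto(-1)^\eps$ shows that $\norm{\eta_0+\eta_1}_{p'}=\norm{\eta_0-\eta_1}_{p'}$.
By Lemma \ref{lem:Lp}(2),
\[
 \norm{\F_p\xi}_{p'}^p\le\norm{\eta_0}_{p'}^p+\norm{\eta_1}_{p'}^p.
\]
By \eqref{eq:expansion}, $\eta_\eps=v^\eps b_\eps\widehat d^{\,1/p'}$, where $b_\eps=\bigoplus_mQ_{X_m-1}(f^\vee_{m,\eps})\in\widehat\cA$.
Therefore \eqref{eq:centralizer} and \eqref{eq:cellnorm} give
\[
 \norm{\eta_\eps}_{p'}^{p'}=\sum_m\norm{\F_p\xi_{m,\eps}}_{p'}^{p'}.
\]
This proves the second inequality of \eqref{eq:mixed}.

By the first inequality and the contractivity of $\F_p$, both mixed norms in \eqref{eq:mixed} are continuous seminorms of $\xi$.
So the projections and both inequalities extend to $L^p(\cM)$ by Lemma \ref{lem:cellnorm}.
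The Fej\'er means of $\sum_m(\xi_{m,0}+\xi_{m,1})$ are averages of the isometries $\theta_\zeta$.
They converge to $\xi$ on a dense subspace, hence everywhere, and so $\xi$ is determined by its components.
Finally, \eqref{eq:mixed} gives the upper bound in \eqref{eq:sup}, and the lower bound is clear.
\end{proof}

\subsection{The Euclidean cells}

\begin{lemma}\label{lem:euclid}
We have that $c_p(m,0)\le B_p^{2n}$ for all $m\in\Z$, and $c_p(0,1)\le B_p^{2n}$.
Moreover, $c_p(0,0)=B_p^{2n}$, and this value is attained.
\end{lemma}

\begin{proof}
Fix a matrix $L$ and a Schwartz function $f$. Let $F(y,z)$ be the function $Q_0(f)$ from \eqref{eq:symbol}, and let $e_y(b)=e^{2\pi iy\cdot b}$.
By Fourier inversion,
\[
 Q_L(f^\vee)=\iint F(y,z)\,U_ze_y\,dy\,dz,\qquad \tr Q_L(f^\vee)=F(0,0).
\]
The unitaries $Y(y,z)=e^{\pi iy\cdot Lz}U_ze_y$ generate $\cR_L$ and satisfy
\[
 Y(y,z)Y(y',z')=e^{\pi i(y\cdot Lz'-y'\cdot Lz)}\,Y(y+y',z+z').
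\]
Thus $(\cR_L,\tr)$ is a noncommutative Euclidean space $\R^{2n}_\Theta$, and $Q_L(f^\vee)=U_\Theta(e^{-\pi iy\cdot Lz}F)$.
By \eqref{eq:QX},
\[
 \norm{Q_L(f^\vee)}_{p'}\le B_p^{2n}\norm{Q_0(f)}_p.
\]
Taking $L=X_m-1$ in this estimate and using \eqref{eq:cellnorm}, we obtain the bound for $c_p(m,0)$.

The map $Q_0(f)\mapsto Q_L(f^\vee)$ is unitary on $L^2$. By duality, its inverse obeys the same bound from $L^p$ to $L^{p'}$.
For $L=-1$, the inverse is the map of the cell $(0,1)$, because $X_0-1=0$.

Finally, let $f_{0,0}(x,z)=e^{-\pi(|x|^2+|z|^2)}$.
Both $Q_0(f_{0,0})$ and $Q_0(f_{0,0}^\vee)$ are the standard Gaussian on $\R^{2n}$, whose $L^r$ norm is $r^{-n/r}$.
This Gaussian is the square of another Gaussian, so $f\in\cD^2$. The ratio of the two norms is $B_p^{2n}$.
\end{proof}

\subsection{The rank-one cells}

We call a real matrix \emph{negative} if it is diagonalizable over $\R$ and all its eigenvalues are negative.
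For a symmetric matrix $R$, write $R[y]=y^{\mathsf T}Ry$.

\begin{lemma}\label{lem:rankone}
Suppose that $1-X_m$ is invertible. Then
\begin{equation}\label{eq:det}
 c_p(m,1)\le|\det(1-X_m)|^{-\gamma}.
\end{equation}
Every $\xi\in L^p_{m,1}$ has a coefficient function $f\in L^2(\R^{2n})$.
For $\xi\ne0$, the equality $\norm{\F_p\xi}_{p'}=|\det(1-X_m)|^{-\gamma}\norm\xi_p$ holds if and only if, with $w=z-x$,
\begin{equation}\label{eq:twoproducts}
 f(x,z)=\phi_1(w)\,\phi_2(z)=\phi_3(X_mz-w)\,\phi_4(z-w)
\end{equation}
almost everywhere, for some $\phi_1,\dots,\phi_4\in L^2(\R^n)$.
If $X_m$ is negative, then such a $\xi$ exists, and \eqref{eq:det} is an equality.
\end{lemma}

\begin{proof}
Write $X=X_m$ and $L=X-1$.
By \eqref{eq:cellnorm}, $L^p_{m,1}$ is isometric to a closed subspace of the Schatten class $\mathcal S^p\subset\mathcal S^2$.
So its elements have square-integrable coefficients, and \eqref{eq:cellnorm} extends to them by continuity.
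The trace of $\cR_{-1}$ is $\Tr$, and the trace of $\cR_L$ is $|\det L|\Tr$.
Since $p<2<p'$, we have that
\begin{align*}
 \norm\xi_p&=\norm{Q_{-1}(f)}_{\mathcal S^p}\ge\norm{Q_{-1}(f)}_{\mathcal S^2}=\norm f_2,\\
 \norm{\F_p\xi}_{p'}&=|\det L|^{1/p'}\norm{Q_L(f^\vee)}_{\mathcal S^{p'}}
 \le|\det L|^{1/p'}\norm{Q_L(f^\vee)}_{\mathcal S^2}=|\det L|^{-\gamma}\norm f_2.
\end{align*}
This proves \eqref{eq:det}.
In each line, equality holds exactly when the operator has rank one.
By \eqref{eq:kernel}, the kernel variables of $Q_{-1}(f)$ are $(z-x,z)=(w,z)$, and those of $Q_L(f^\vee)$ are $(x+Lz,x)=(Xz-w,z-w)$.
This gives \eqref{eq:twoproducts}.

For symmetric matrices $R$ and $R'$, we have the identity
\begin{equation}\label{eq:cross}
 R[Xz-w]+R'[z-w]=(X^{\mathsf T}RX+R')[z]+(R+R')[w]-2w^{\mathsf T}(RX+R')z.
\end{equation}
Suppose that $X=P^{-1}DP$, where $P$ is real and $D$ is diagonal with negative entries.
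Then $R=P^{\mathsf T}P$ and $R'=-RX=-P^{\mathsf T}DP$ are positive definite, and the cross term in \eqref{eq:cross} vanishes.
Hence the Gaussian
\begin{equation}\label{eq:gaussian}
 f_*(x,z)=\exp\big(-R[Xz-w]-R'[z-w]\big)
\end{equation}
satisfies \eqref{eq:twoproducts}.
The operator $Q_{-1}(f_*)$ is unchanged under right multiplication by its right support, which is a rank-one projection with a Gaussian kernel.
So $f_*$, placed in the cell $(m,1)$, belongs to $\cD^2$.
\end{proof}

\subsection{The optimal constant}

It remains to make $|\det(1-X_m)|$ smallest at an index where $X_m$ is negative.
Let $k\ge1$ and $n=4k$, and identify $\R^n$ with $(\C^2)^k$.

For $\kappa>1$, choose $0<a<1$ and $r>0$ such that
\begin{equation}\label{eq:parameters}
 1+a<\kappa^{1/(4k)}=(1-a)\cosh r.
\end{equation}
Let $A$ and $S$ act on each copy of $\C^2$ by
\begin{equation}\label{eq:matrices}
 A=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad
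 S=\begin{pmatrix}-i\sinh r&\cosh r\\ \cosh r&i\sinh r\end{pmatrix}.
\end{equation}
Then $S^2=1$.
For $\kappa=1$, let $A$ be multiplication by $i/2$ and let $S=1$.
In both cases, we regard $A$ and $S$ as real $n\times n$ matrices and put $\G_{k,\kappa}=\G(A,S)$.

\begin{lemma}\label{lem:matrices}
Suppose that $\kappa>1$. Then $X_1$ is negative, $\det(1-X_1)=\kappa$, and $\det(1-X_m)>\kappa$ for all $m\ne0,1$.
\end{lemma}

\begin{proof}
The complex $2\times2$ matrix $A^mS$ has trace $i(1-a^m)\sinh r$ and determinant $-a^m$. Hence
\[
 {\det}_\C(1-A^mS)\,{\det}_\C(1+A^mS)=(1-a^m)^2+(1-a^m)^2\sinh^2r=(1-a^m)^2\cosh^2r.
\]
Passing to the real determinant on $(\C^2)^k$, we obtain
\[
 \det(1-X_m)=\big(|1-a^m|\cosh r\big)^{4k}.
\]
For $m\ge2$ we have $1-a^m>1-a$, and for $m\le-1$ we have $a^m-1\ge(1-a)/a>1-a$.
This proves the assertions on determinants.

The eigenvalues of $AS$ on $\C^2$ are $i\nu_1$ and $i\nu_2$, where $\nu_1,\nu_2$ are the roots of
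\[
 \nu^2-(1-a)(\sinh r)\,\nu+a=0.
\]
The discriminant is $(1-a)^2\cosh^2r-(1+a)^2$, which is positive by \eqref{eq:parameters}.
So the roots are real, distinct and nonzero.
Thus $\C^2$ is the sum of two complex lines on which $X_1$ acts by the negative numbers $-\nu_1^2$ and $-\nu_2^2$.
\end{proof}

\begin{theorem}[Sharp Hausdorff--Young inequality]\label{thm:main}
Suppose that $k\ge1$ is an integer and $\kappa\ge1$.
Then $\G_{k,\kappa}$ is a unimodular locally compact quantum group, and for every $1<p<2$ we have that
\[
 C_p(\G_{k,\kappa})=\max\left\{B_p^{8k},\ \kappa^{\frac12-\frac1p}\right\}.
\]
\end{theorem}

\begin{proof}
Unimodularity is Proposition \ref{prop:unimodular}.
Suppose that $\kappa>1$.
By Lemma \ref{lem:euclid}, the largest constant among the cells $(m,0)$ and $(0,1)$ is $B_p^{8k}$.
By Lemmas \ref{lem:rankone} and \ref{lem:matrices},
\begin{equation}\label{eq:bestcell}
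 c_p(1,1)=\kappa^{-\gamma},\qquad c_p(m,1)<\kappa^{-\gamma}\quad(m\ne0,1).
\end{equation}
The formula now follows from \eqref{eq:sup}.

Suppose that $\kappa=1$. For odd $m>0$, the matrix $X_m=-4^{-m}$ is negative.
By Lemma \ref{lem:rankone}, $c_p(m,1)=(1+4^{-m})^{-4k\gamma}$, which tends to one.
Since $C_p\le1$, the constant equals one.
\end{proof}

\begin{theorem}[The range of the constant]\label{thm:range}
Suppose that $1<p<2$.
Then every $c\in(0,1]$ is equal to $C_p(\G)$ for some unimodular locally compact quantum group $\G$ such that $L^\infty(\G)$ has separable predual.
In particular, \eqref{eq:range} holds, and the Hausdorff--Young constants that are less than one have supremum one.
\end{theorem}

\begin{proof}
Put $\kappa=c^{-1/\gamma}$. Since $B_p<1$, we may choose $k$ with $B_p^{8k}\le c$.
By Theorem \ref{thm:main}, $C_p(\G_{k,\kappa})=c$.
\end{proof}

\section{Extremizers and further properties}

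\subsection{Extremizers}

If $B_p^{8k}\ge\kappa^{-\gamma}$, then the Gaussian of Lemma \ref{lem:euclid} is an extremizer.
We shall now describe all extremizers in the other regime, in which the new constants appear.

\begin{theorem}\label{thm:ext}
Suppose that $\G=\G_{k,\kappa}$ with $\kappa>1$ and $B_p^{8k}<\kappa^{-\gamma}$.
Then $\xi\in L^p(\cM)$ is an extremizer if and only if $\xi=uQ_{-1}(f)d^{1/p}$ with
\begin{equation}\label{eq:extremizer}
 f(x,z)=c\exp\big(-R[x+(X_1-1)z]+(RX_1)[x]+\ell(x,z)\big).
\end{equation}
Here $c\in\C\setminus\{0\}$, $\ell$ is a complex linear form on $\R^{2n}$, and $R$ is a complex symmetric matrix such that $\operatorname{Re}R$ is positive definite and $RX_1$ is symmetric.
\end{theorem}

\begin{proof}
Write $X=X_1$. Let $\xi$ be an extremizer. By \eqref{eq:mixed},
\[
 \kappa^{-\gamma}\norm\xi_p\le\norm{(c_p(m,\eps)\norm{\xi_{m,\eps}}_p)}_{\mathrm{mix}}
 \le\kappa^{-\gamma}\norm{(\norm{\xi_{m,\eps}}_p)}_{\mathrm{mix}}\le\kappa^{-\gamma}\norm\xi_p.
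\]
By \eqref{eq:bestcell} and Lemma \ref{lem:euclid}, $c_p(m,\eps)<\kappa^{-\gamma}$ unless $(m,\eps)=(1,1)$.
Since the mixed norm is strictly monotone, all other components vanish.
Thus $\xi\in L^p_{1,1}$, and by Lemma \ref{lem:rankone} its coefficient $f$ satisfies \eqref{eq:twoproducts}.

Let $\Phi$ be the ordinary convolution on $\R^{2n}$ of $f$ with the Gaussian $f_*$ in \eqref{eq:gaussian}.
Then $\Phi$ is real analytic and square integrable. It is nonzero, because the Fourier transform of $f_*$ has no zeros.
Both $f$ and $f_*$ factorize in the two linear coordinate systems of \eqref{eq:twoproducts}, so $\Phi$ does as well.
Near a point where $\Phi\ne0$, we can therefore write
\[
 \log\Phi=\psi_1(w)+\psi_2(z)=\psi_3(Xz-w)+\psi_4(z-w)
\]
with analytic functions $\psi_j$.
Differentiating once in $w$ and once in $z$ gives a relation between Hessians:
\[
 \psi_3''(Xz-w)\,X+\psi_4''(z-w)=0.
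\]
The two arguments are independent coordinates, since $1-X$ is invertible. Since $X$ is also invertible, both Hessians are constant.
By analyticity, $\Phi$ is the exponential of a polynomial of degree at most two on all of $\R^{2n}$.
As $\Phi\in L^2$, it is a complex Gaussian.
The Fourier transform of $f$ is the quotient of those of $\Phi$ and $f_*$. It is thus a square-integrable exponential of a quadratic polynomial, and so $f$ is a complex Gaussian too.

The second factorization in \eqref{eq:twoproducts} now shows that the quadratic part of $-\log f$ is $R[Xz-w]+R'[z-w]$, where $R,R'$ are complex symmetric with positive definite real parts.
By \eqref{eq:cross}, the first factorization forces $R'=-RX$. This is \eqref{eq:extremizer}.

Conversely, let $R$ be as in the statement.
Then $X$ is self-adjoint for the inner product defined by $\operatorname{Re}R$, so $-\operatorname{Re}(RX)$ is positive definite.
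Hence \eqref{eq:extremizer} is a Schwartz function.
It satisfies \eqref{eq:twoproducts} by \eqref{eq:cross}, since a linear form splits in every linear coordinate system.
As in the proof of Lemma \ref{lem:rankone}, it defines an element of $\cD^2$, and that lemma shows that it is an extremizer.
\end{proof}

\subsection{Dependence on the exponent}

\begin{proposition}\label{prop:transition}
Suppose that $1<\kappa<(e/2)^{8k}$. Then there is $p_*\in(1,2)$ such that
\[
 C_p(\G_{k,\kappa})=
 \begin{cases}
 B_p^{8k},&1<p\le p_*,\\
 \kappa^{1/2-1/p},&p_*\le p<2.
 \end{cases}
\]
The function $p\mapsto C_p(\G_{k,\kappa})$ is not differentiable at $p_*$.
For fixed $\kappa$, we have that $p_*\to1$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Regard $b(\gamma)=\log B_p$ as a function of $\gamma\in[0,1/2]$. Then
\[
 b(0)=b(1/2)=0,\qquad b'(\gamma)=-1-\tfrac12\log\left(\tfrac14-\gamma^2\right).
\]
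Thus $b$ is strictly convex, and $-b(\gamma)/\gamma$ decreases strictly from $\log(e/2)$ to $0$.
There is a unique $\gamma_*$ at which it equals $(\log\kappa)/(8k)$, and $\gamma_*\to1/2$ as $k\to\infty$.
Let $p_*$ be the corresponding exponent. The formula follows from Theorem \ref{thm:main}.
The one-sided derivatives of $\log C_p$ at $\gamma_*$ are $8kb(\gamma_*)/\gamma_*$ and $8kb'(\gamma_*)$, and they differ by strict convexity.
\end{proof}

\subsection{Open subgroups and group-like projections}

Let $G_2^0=\{s_{0,z}:z\in\R^n\}$, and let $E=\alpha(\mathbf 1_{G_2^0})$.
This is a central projection of $\cM$, and
\[
 \Delta(E)=E\otimes E+(1-E)\otimes(1-E).
\]
It therefore defines an open quantum subgroup $\mathbb H$ of index two, with $L^\infty(\mathbb H)=E\cM$, in the sense of \cite{KKS}.

\begin{proposition}\label{prop:open}
Suppose that $\G=\G_{k,\kappa}$. Then $C_p(\mathbb H)=B_p^{8k}$ for every $\kappa\ge1$, whereas $C_p(\G)$ takes every value in $[B_p^{8k},1]$ as $\kappa$ varies.
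If $\kappa>1$, then $\G$ has no nonzero group-like projection with finite Haar weight.
\end{proposition}

\begin{proof}
By \eqref{eq:W}, $W$ restricts on $E\cH\otimes E\cH$ to the multiplicative unitary of the pair $G_1,G_2^0$ in $\R^{2n}\rtimes\langle\rho\rangle$.
So $\mathbb H$ is the bicrossed product of this pair.
The proofs of Propositions \ref{prop:fourier} and \ref{prop:reduction} and of Lemma \ref{lem:cellnorm} apply to it with $\eps=0$ throughout.
Hence $C_p(\mathbb H)=\sup_mc_p(m,0)=B_p^{8k}$ by Lemma \ref{lem:euclid}.
The assertion on $C_p(\G)$ is Theorem \ref{thm:main}.
A nonzero group-like projection with finite Haar weight is an extremizer with ratio one \cite[Proposition 4.9]{LWW}, and this is impossible when $\kappa>1$.
\end{proof}

\begin{remark}
The construction depends on a nontrivial scaling group.
By Proposition \ref{prop:unimodular}, the scaling group of $\G(A,S)$ is trivial exactly when $|\det A|=1$.
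In that case, a negative $X_m$ has eigenvalues $-t_j$ with $\prod_jt_j=1$, and so
\[
 \det(1-X_m)=\prod_j(1+t_j)\ge2^n>(e/2)^{2n}.
\]
The proof of Proposition \ref{prop:transition} shows that $B_p\ge(e/2)^{-\gamma}$. Hence $c_p(m,1)<B_p^{2n}$ for such a cell.
Accordingly, Theorem \ref{thm:range} makes no assertion about the constants of Kac algebras.
\end{remark}

\end{document}
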